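\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Her}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Killing GCH everywhere without Radin forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Friedman and Golshani: from $GCH$ and a $(\kappa+4)$-strong cardinal $\kappa$ one obtains a model of ``$2^\lambda=\lambda^{+3}$ for all $\lambda$'' which has the same cofinalities as an inner model of $GCH$. Both models are read off from iterated ultrapowers. No forcing of Prikry type is used.
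\end{abstract}

\maketitle

\section{Introduction}

By Easton's theorem, the power function of a model of $GCH$ can be changed almost at will on the regular cardinals, with no effect on cofinalities. To violate $GCH$ at all singular cardinals as well, one needs large cardinals, and the usual forcings do change cofinalities. Foreman and Woodin \cite{FW} made $GCH$ fail everywhere, and Merimovich \cite{M2} did so with any fixed finite gap. Friedman and Golshani \cite{FG} then showed that such a model can have the same cofinalities as an inner model of $GCH$. Our aim is a short proof of their result.

\begin{theorem}\label{main}
Suppose that $GCH$ holds and that $\kappa$ is $(\kappa+4)$-strong. Then there are models $V_1\subseteq V_2$ of $ZFC$ for which:

$(a)$ cardinals and cofinalities are the same in $V_1$ and in $V_2$,

$(b)$ $V_1\models GCH$,

$(c)$ in $V_2$, $2^\lambda=\lambda^{+3}$ for every infinite cardinal $\lambda$.
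\end{theorem}

\begin{remark}
As in \cite{FG}, the two models are transitive sets in a generic extension of the universe. It is remarked in \cite{FG} that the large cardinal hypothesis can be lowered slightly. We do not pursue this.
\end{remark}

The proof in \cite{FG} sets up an extender-based Radin forcing and an ordinary Radin forcing, both with interleaved collapses, and projects the first onto the second. The analysis of these forcings is taken over from the long papers \cite{M1,M2}. The later paper \cite{Go} works with the same extender-based forcing. The proof below uses no result of these papers. It needs only textbook facts about Easton forcing and elementary embeddings, so it also reproves Merimovich's theorem for gap $3$.

Here is the plan. We take a sequence of $\kappa^+$ extenders $E_\tau$, each with a guiding generic $g_\tau$, such that $\Ult(V,E_\tau)[g_\tau]$ contains the earlier terms of the sequence. We iterate these extenders, and adjoin to the last model the critical points $\kappa_\alpha$ and the guiding generics met along the way. What is adjoined after stage $\alpha$ is harmless below $\kappa_{\alpha+1}$, because it is definable in the next iterate. What is adjoined before stage $\alpha$ is harmless above $\kappa_\alpha$, because a covering argument shows it to be generic for some small $\kappa_\alpha^+$-c.c.\ forcing. So cardinal arithmetic on $[\kappa_\alpha,\kappa_{\alpha+1})$ is decided by one guiding generic. We do this twice, once in $V$ and once, with the lifted extenders, in an extension where $2^\kappa=\kappa^{+3}$. The first model is then visibly contained in the second.

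The description of Prikry and Magidor extensions by iterated ultrapowers is due to Bukovsk\'y \cite{B2} and Dehornoy \cite{D1,D2}. Our rule for choosing the next extender is the usual one for generating Radin sequences (compare \cite{Mi,R}). The closest work in method is that of Hayut \cite{H}. He derives the chain condition of Prikry-type extensions from Bukovsk\'y's covering theorem \cite{B1} and the width of an iteration, and he treats interleaved collapses and Radin forcing with $o(\kappa)<\kappa^+$ by intersection theorems. The main step here, Lemma \ref{cover}, carries such a covering argument through a transfinite iteration with guiding generics. It does so by running the iteration inside the models $\Ult(V,E_\tau)[g_\tau]$, and it needs no intersection theorem.

The tools of Section 3 are known. The factorization through a measure and the surgery on a Cohen generic are Woodin's, and term forcing is used as in \cite{C1,C2}. Lemma \ref{cohen} is a variant of a known fact about ultrapowers of Cohen forcing (compare \cite{GM}). The pattern of collapses and Cohen forcings is adapted from \cite{M2}, and the idea of Claim \ref{restrict} is from \cite{FG}.

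\section{Guided sequences of extenders}

Inner models are transitive class models of $ZFC$. If $R$ is an inner model and $A$ is a subset of an element of $R$, then $R[A]$ is the least inner model containing $R\cup\{A\}$. We write $\Her(\nu)$ for the sets of hereditary size less than $\nu$. The poset of partial functions from $I$ to $Z$ of size less than $\nu$ is $\Fn(I,Z,\nu)$, and $\Add(\nu,I)=\Fn(I,2,\nu)$. A poset is $\nu$-closed if descending sequences of length less than $\nu$ have lower bounds.

We use the following standard facts; see \cite{C2,J}.

\begin{lemma}\label{facts}
Let $\nu$ be regular and uncountable.

$(a)$ \textup{(Easton's lemma)} Suppose that $\mathbb A$ is $\nu$-c.c.\ and $\BB$ is $\nu$-closed, and let $G\subseteq\mathbb A$ and $H\subseteq\BB$ each be $V$-generic. Then $\mathbb A$ is $\nu$-c.c.\ in $V[H]$, so it has no new maximal antichains there, and $G\times H$ is $V$-generic. Every sequence of fewer than $\nu$ ordinals in $V[G\times H]$ lies in $V[G]$.

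$(b)$ \textup{(Term forcing)} Given $\mathbb A*\dot\BB$, let $\TT$ consist of the $\mathbb A$-names for elements of $\dot\BB$, where $\dot p\le\dot q$ if this is forced by $\mathbb A$. The identity is a projection from $\mathbb A\times\TT$ to $\mathbb A*\dot\BB$. If $\dot\BB$ is forced to be $\nu$-closed, then $\TT$ is $\nu$-closed.

$(c)$ A $\delta^+$-c.c.\ poset of size at most $2^\delta$ preserves the cardinals above $\delta$ and the value of $2^\eta$ for all $\eta\ge\delta$.
\end{lemma}

By an \emph{extender} on $\kappa$ we mean a set $E=j\res P(\kappa)$, where $j:V\to M$ is elementary with critical point $\kappa$, $M$ is closed under $\kappa$-sequences, and
\[
M=\{j(f)(\xi): f:\kappa\to V,\ \xi<j(\kappa)\}.
\]
Then $M=\Ult(V,E)$, and $j=j_E$ is the ultrapower map. Every $u\subseteq j(I)$ of size at most $j(\kappa)$ in $M$ is contained in $j(Y)$ for some $Y\subseteq I$ of size at most $\kappa$: take the union of the values of a function representing $u$.

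\begin{definition}\label{guided}
A \emph{guided sequence} at $\kappa$ is a pair $(Q,e)$, where $Q=\langle Q(\nu):\nu<\kappa\rangle$ is a sequence of $\kappa$-c.c.\ posets, $e=\langle(E_\tau,g_\tau):\tau<\kappa^+\rangle$, and for each $\tau<\kappa^+$:
\begin{enumerate}
\item $E_\tau$ is an extender on $\kappa$,
\item $Q$ belongs to $\Ult(V,E_\tau)$ and has hereditary size at most $2^\kappa$ there,
\item $g_\tau$ is $j_{E_\tau}(Q)(\kappa)$-generic over $\Ult(V,E_\tau)$,
\item $e\res\tau$ belongs to the model $R(\tau)=\Ult(V,E_\tau)[g_\tau]$.
\end{enumerate}
\end{definition}

Note that $R(\tau)$ is an inner model of $V$. It contains all $\kappa$-sequences of ordinals, so it is closed under $\kappa$-sequences.

\section{Constructing the guiding generics}

In this section $GCH$ holds, $\kappa$ is $(\kappa+4)$-strong, and $\lambda=\kappa^{+3}$. For inaccessible $\nu<\kappa$ define, in $V$,
\begin{align*}
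Q(\nu)&=\Col(\nu^{+4},{<}\kappa),\\
Q'(\nu)&=Q(\nu)\times\Add(\nu^+,\nu^{+4})\times\Add(\nu^{++},\kappa)\times\Add(\nu^{+3},\kappa^+)\times\Add(\nu^{+4},\kappa^{++}).
\end{align*}
For other $\nu$ both posets are trivial. The sequences $Q$ and $Q'$ have hereditary sizes $\kappa$ and $\kappa^{++}$. By the $\Delta$-system lemma, their terms are $\kappa$-c.c.\ in every extension in which $\kappa$ is inaccessible.

Let $\PP=\PP_\kappa*\Add(\kappa,\lambda)$ be the reverse Easton iteration which forces with $\Add(\nu,\nu^{+3})$ at each inaccessible $\nu\le\kappa$. Let $\dot c$ name the function from $\lambda$ to $2$ added at stage $\kappa$. Recall that $\PP_\kappa$ is $\kappa$-c.c.\ of size $\kappa$, that $\PP$ is $\kappa^+$-c.c.\ of size $\lambda$, and that $\PP$ preserves cofinalities and the inaccessibility of $\kappa$. Put
\[
\HH=\Add(\kappa^+,\kappa^{+4})\times\Add(\kappa^{++},\kappa^{+4})\times\Add(\kappa^{+3},\kappa^{+4}).
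\]
Let $G\times H$ be $\PP\times\HH$-generic and let $V'=V[G\times H]$. By Easton's lemma, $V'$ has the same cofinalities as $V$ and the same $\kappa$-sequences of ordinals as $V[G]$. So in $V'$ the cardinal $\kappa$ is inaccessible and $2^\kappa=\lambda$.

\begin{theorem}\label{prep}
There are guided sequences $(Q,e)$ in $V$ and $(Q',e')$ in $V'$ with the following properties. For $\tau<\kappa^+$, let $j:V\to M$ and $j':V'\to M'$ be the ultrapowers by $E_\tau$ and $E'_\tau$. Then:

$(a)$ $j'$ extends $j$, $g_\tau$ is the first coordinate of $g'_\tau$, and $\Her(\lambda)^V\subseteq M$,

$(b)$ in both $M[g_\tau]$ and $M'[g'_\tau]$, the cardinals from $\kappa$ on are those of $M$, except for the ones strictly between $(\kappa^{+4})^M$ and $j(\kappa)$,

$(c)$ for each of these cardinals $\nu<j(\kappa)$, we have $2^\nu=\nu^+$ in $M[g_\tau]$ and $2^\nu=\nu^{+3}$ in $M'[g'_\tau]$.
\end{theorem}

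We first build a single term of each sequence.

\begin{lemma}\label{hull}
For each $s\subseteq\lambda$ there is an extender whose ultrapower $j:V\to M$ satisfies:

$(a)$ $\Her(\lambda)\cup\{s\}\subseteq M$,

$(b)$ $M=\{j(f)(\kappa,s,\xi): f:V_\kappa\to V,\ \xi<\lambda\}$,

$(c)$ $j(\Her(\lambda))\in\Her(\kappa^{+4})$.
\end{lemma}

\begin{proof}
Let $j^*:V\to M^*$ have critical point $\kappa$, with $V_{\kappa+4}\subseteq M^*$. By $GCH$, $P(\lambda)\subseteq M^*$. The sets $j^*(f)(\kappa,s,\xi)$, for $f:V_\kappa\to V$ and $\xi<\lambda$, form an elementary submodel of $M^*$. It contains $s$ and all ordinals up to $\lambda$, hence also all elements of $\Her(\lambda)$. Let $M$ be its transitive collapse and $j$ the induced embedding. Then $(a)$ and $(b)$ hold, and $(c)$ follows since $|j(\Her(\lambda))|\le\lambda^\kappa=\lambda$.

A sequence $\langle j(f_\eta)(\kappa,s,\xi_\eta):\eta<\kappa\rangle$ can be computed from $s$, $j(\langle f_\eta:\eta<\kappa\rangle)$ and $\langle\xi_\eta:\eta<\kappa\rangle\in\Her(\lambda)$. So $M$ is closed under $\kappa$-sequences. As $|V_\kappa|=\kappa$, clause $(b)$ shows that $j$ is the ultrapower by an extender.
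\end{proof}

Fix such $s$ and $j$, and put $\mu=(\lambda^+)^M=(\kappa^{+4})^M$. Successors of $j(\kappa)$ are computed in $M$. Let $i:V\to\bar M$ be the ultrapower by the measure $\{X\subseteq V_\kappa:(\kappa,s)\in j(X)\}$, and let $k:\bar M\to M$ be the factor map, $k([f])=j(f)(\kappa,s)$. Then $\bar M$ is closed under $\kappa$-sequences, $k(\kappa)=\kappa$, and $|i(\kappa^+)|=\kappa^+$.

\begin{lemma}\label{transfer}
Suppose that $\Sb=k(\bar\Sb)$ is $\mu$-closed in $M$. Then the image under $k$ of an $\bar M$-generic filter on $\bar\Sb$ generates an $M$-generic filter on $\Sb$.
\end{lemma}

\begin{proof}
Let $D=j(f)(\kappa,s,\xi)$ be dense open in $\Sb$. Intersect those sets $j(f)(\kappa,s,\eta)$, $\eta<\lambda$, which are dense open in $\Sb$. The result is a dense subset of $D$. It is definable from $j(f)$, $\kappa$, $s$ and $\Sb$, so it lies in the range of $k$.
\end{proof}

\begin{lemma}\label{cohen}
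In $\bar M$, consider a finite product of posets $\Fn(I,Z,\nu)$, where $|I|\le i(\lambda)$, $|Z|\le i(\kappa)$, and $\nu$ is regular with $\kappa<\nu\le i(\kappa)$. Then $V[H]$ contains a $V$-generic filter on this product.
\end{lemma}

\begin{proof}
We show by induction on $n\ge1$ that every $I\in\bar M$ with $|I|^{\bar M}\le i(\kappa^{+n})$ has a partition in $V$ into at most $\kappa^{+n}$ pieces, such that
\begin{itemize}
\item each piece lies in $\bar M$ and has size at most $i(\kappa^+)$ there,
\item each $u\subseteq I$ of size at most $i(\kappa)$ in $\bar M$ meets at most $\kappa$ pieces.
\end{itemize}
For $n=1$ one piece suffices. For $n+1$ we may assume that $I=i(\kappa^{+n+1})$, which is the supremum of $i''\kappa^{+n+1}$. Split $I$ into the intervals
\[
J_\xi=\{\eta:\xi\text{ is least with }\eta\le i(\xi)\},\qquad\xi<\kappa^{+n+1}.
\]
A set $u$ as above is contained in $i(Y)$ for some closed set $Y\subseteq\kappa^{+n+1}$ of size at most $\kappa$. If $\xi\notin Y$, then $Y\cap(\xi+1)$ is empty or has a maximum below $\xi$, so $i(Y)$ misses $J_\xi$. Thus $u$ meets at most $\kappa$ intervals. Each $J_\xi$ has size at most $i(\kappa^{+n})$ in $\bar M$, and we partition it by the induction hypothesis.

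Take such a partition for $n=3$. Since $\bar M$ is closed under $\kappa$-sequences, $\Fn(I,Z,\nu)^{\bar M}$ is isomorphic to the product in $V$, with supports of size at most $\kappa$, of the posets $\mathbb F=\Fn(J,Z,\nu)^{\bar M}$ over all pieces $J$. Each $\mathbb F$ has size at most $\kappa^+$ and is closed under unions of $\kappa$ pairwise compatible conditions.

List $\mathbb F$ as $\langle p_\eta:\eta<\kappa^+\rangle$. Given $x\in(\kappa^+)^{<\kappa^+}$, go through $p_{x(0)},p_{x(1)},\dots$ and keep each condition that is compatible with those already kept. Let $\pi(x)$ be the union of the conditions kept. Then $\pi$ is order preserving, $\pi(\emptyset)=\emptyset$, and $\pi(x^\frown\eta)=p_\eta$ whenever $p_\eta\le\pi(x)$. So $\pi$ is a projection onto $\mathbb F$. As $2^\kappa=\kappa^+$, the tree $(\kappa^+)^{<\kappa^+}$ embeds densely into $\Add(\kappa^+,\kappa^+)$. Applying these projections coordinatewise, we obtain the required filter from a generic for $\Add(\kappa^+,\lambda)$, and $H$ provides one.
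\end{proof}

By Lemma \ref{hull}, the poset
\[
\HH_M=\big(\Add(\kappa^+,\mu)\times\Add(\kappa^{++},j(\kappa))\times\Add(\kappa^{+3},j(\kappa)^+)\big)^M
\]
is a subset of $\HH$. Put $H_M=H\cap\HH_M$. Note that in $M$
\[
j(Q')(\kappa)=\Col(\mu,{<}j(\kappa))\times\HH_M\times\Add(\mu,j(\kappa)^{++}).
\]

\begin{lemma}\label{step}
There is an $M$-generic $g\subseteq j(Q)(\kappa)$ in $V$ such that the following holds in $V'$, for every choice of $G\times H$. The embedding $j$ extends to the ultrapower $j':V'\to M'$ by an extender, and there is an $M'$-generic $g'\subseteq j(Q')(\kappa)$ with first coordinate $g$. Moreover $G\times H_M\in M'[g']$, and the models $M[g]$ and $M'[g']$ satisfy $(b)$ and $(c)$ of Theorem \ref{prep}.
\end{lemma}

\begin{proof}
We find generics over $M$ for several posets separately, and then combine them by Easton's lemma.

\begin{claim}\label{restrict}
$H_M$ is $\HH_M$-generic over $M$, and $j''H$ generates a filter $H^*$ which is $j(\HH)$-generic over $M$.
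\end{claim}

\begin{proof}
In $M$, a maximal antichain of $\HH_M$ has size at most $\lambda$, and so does the set $u$ of coordinates that it uses. Since $\Her(\lambda)\subseteq M$, the restriction to $u$ of any condition of $\HH$ lies in $\HH_M$. So the antichain is maximal in $\HH$, and $H$ meets it.

A dense open subset of $j(\HH)$ in $M$ has the form $j(f)(\xi)$, where $f$ lists $\kappa$ dense open subsets of $\HH$. Some $p\in H$ lies in all of these, and then $j(p)\in j(f)(\xi)$.
\end{proof}

Work in $M$. There $j(\PP_\kappa)$ factors as $\PP*\dot{\mathbb R}$, where $\dot{\mathbb R}$ is forced to be $\mu$-closed. Let $\TT$ be the term forcing for $\dot{\mathbb R}$, and let $\BB$ be the Boolean completion of $j(\PP_\kappa)$. Both have size $j(\kappa)$. Put $\DD=\Fn(j(\lambda),\BB,j(\kappa))$.

We regard $p\in\DD$ as the $j(\PP_\kappa)$-name for the function from $\dom p$ to $2$ which is $1$ at $\eta$ with Boolean value $p(\eta)$. By the $j(\kappa)$-c.c., this makes $\DD$ a dense subset of the term forcing for the last stage of $j(\PP)$. So two applications of Lemma \ref{facts}$(b)$ turn a generic for $\PP\times\TT\times\DD$ into one for $j(\PP)$. Let
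\[
\Sb=\Col(\mu,{<}j(\kappa))\times\TT\times\Add(\mu,j(\kappa)^{++})\times\DD.
\]
In $M$ this poset is $\mu$-closed and, by the $\Delta$-system lemma, $j(\kappa)^+$-c.c. We identify a generic for $\DD$ with a function from $j(\lambda)$ to $\BB$.

\begin{claim}\label{surgery}
$V[H]$ contains an $M$-generic $g\times t\times a\times d$ for $\Sb$, where $g\in V$ does not depend on $H$, such that $d(j(\xi))=\|\dot c(\xi)=1\|_{\BB}$ for all $\xi<\lambda$.
\end{claim}

\begin{proof}
As $\Sb$ is definable from $\kappa$ and $j(\PP)$, it has the form $k(\bar\Sb)$. The product of the first two factors of $\bar\Sb$ has size $i(\kappa)$ in $\bar M$. Seen from $V$, it is $\kappa^+$-closed and has at most $\kappa^+$ dense subsets in $\bar M$. So we can fix an $\bar M$-generic for it in $V$. Lemma \ref{cohen} gives a $V$-generic for the last two factors. Together these form an $\bar M$-generic for $\bar\Sb$. Lemma \ref{transfer} now gives an $M$-generic $g\times t\times a\times d_0$ with $g\in V$.

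Obtain $d$ from $d_0$ by changing the values on $j''\lambda$ as required. To check genericity, take a maximal antichain of $\Sb$ in $M$. The coordinates of $\DD$ that it uses lie in $j(Y)$ for some $Y\subseteq\lambda$ of size at most $\kappa$. On $j(Y)$, the functions $d$ and $d_0$ can differ only at points of $j''Y$. Now $j''Y$ and $d\res j''Y$ lie in $M$ by closure, and $d_0\res j''Y$ lies in $M$ by genericity. So $d$ agrees on $j(Y)$ with the image of $d_0$ under an automorphism of $\DD$ in $M$. Hence $g\times t\times a\times d$ meets the antichain.
\end{proof}

In $M$, the posets $\PP$, $\PP\times\HH_M$ and $\PP\times\HH_M\times\Sb$ are respectively $\kappa^+$-c.c., $\mu$-c.c.\ and $j(\kappa)^+$-c.c. The posets $\HH_M$, $\Sb$ and $j(\HH)$ are respectively $\kappa^+$-closed, $\mu$-closed and $j(\kappa)^+$-closed. By three applications of Easton's lemma,
\[
\Gamma=G\times H_M\times(g\times t\times a\times d)\times H^*
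\]
is $M$-generic. Let $G^*\subseteq j(\PP)$ be the filter induced by $G\times t\times d$, and put
\[
M'=M[G^*\times H^*],\qquad g'=g\times H_M\times a.
\]
Since $M'$ is built from the other factors of $\Gamma$, the filter $g'$ is $j(Q')(\kappa)$-generic over $M'$. Clearly $G\times H_M\in M'[g']$.

The filter $G^*$ begins with $G$. By Claim \ref{surgery}, the function added at its last stage takes the value $\dot c^G(\xi)$ at $j(\xi)$. Hence $j''G\subseteq G^*$, and $j$ extends to $j':V'\to M'$. Evaluating names, we see that each element of $M'$ is $j'(f)(\xi)$ for some $f:\kappa\to V'$ and $\xi<j(\kappa)$. Every $\kappa$-sequence of ordinals in $V'$ lies in $V[G]$, and so in $M[G]$ by the $\kappa^+$-c.c. Thus $j'$ is the ultrapower by an extender.

It remains to compute cardinals and powers. For $M[g]$, a L\'evy collapse of a model of $GCH$, the statements are standard. For $M'[g']$, first consider $M[G\times H_M]$. For $n\le3$, the product of $\PP$ with the first $n$ factors of $\HH_M$ is $\kappa^{+n+1}$-c.c.\ in $M$, and the remaining factors are $\kappa^{+n+1}$-closed. By Easton's lemma and a count of nice names, $M[G\times H_M]$ has the cardinals of $M$ and satisfies
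\[
2^\kappa=\kappa^{+3},\qquad 2^{\kappa^+}=\mu,\qquad 2^{\kappa^{++}}=j(\kappa),\qquad 2^{\kappa^{+3}}=j(\kappa)^+.
\]
We have $M[G\times H_M]\subseteq M'[g']\subseteq M[\Gamma]$, and by Easton's lemma these three models have the same $\lambda$-sequences of ordinals. So the cardinals up to $\mu$ are preserved in $M'[g']$.

By elementarity, $M'$ has the cardinals of $M$, and in $M'$ the cardinal $j(\kappa)$ is inaccessible and $j(Q')(\kappa)$ is $j(\kappa)$-c.c.\ of size $j(\kappa)^{++}$. So the cardinals from $j(\kappa)$ on are preserved in $M'[g']$, and the four equations above still hold there. A count of nice names gives $2^\mu\le j(\kappa)^{++}$, and $a$ gives equality. Finally $g$ makes $j(\kappa)=\mu^+=\kappa^{+5}$. Hence $2^\nu=\nu^{+3}$ for $\nu=\kappa,\kappa^+,\dots,\kappa^{+4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prep}]
In Lemma \ref{step}, let $E$ and $E'$ be the extenders of $j$ and $j'$. By Lemma \ref{hull}$(c)$, the pair $(E,g)$ lies in $\Her(\kappa^{+4})$, and $(E',g')$ is coded by a subset of $\lambda$ in $V'$. The forcing $\PP\times\HH$ is $\kappa^{+4}$-c.c.\ and is contained in $\Her(\kappa^{+4})$. So there is a nice name $\dot x\in\Her(\kappa^{+4})$ which is forced to be the code of such a pair.

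In $V$, choose such triples $(E_\tau,g_\tau,\dot x_\tau)$ by recursion on $\tau<\kappa^+$. At stage $\tau$ use a set $s\subseteq\lambda$ which codes the sequence of all earlier triples. In $V'$, let $(E'_\tau,g'_\tau)$ be the pair coded by the value of $\dot x_\tau$.

Clause (2) of Definition \ref{guided} holds because $\Her(\lambda)\subseteq M$ and $2^\kappa=\lambda$ in $M'$. Only clause (4) remains. At stage $\tau$ the sequence of earlier triples lies in $\Her(\mu)^M$, so $e\res\tau\in M$. Also, every condition of $\HH$ which occurs in some $\dot x_\sigma$, $\sigma<\tau$, lies in $\Her(\mu)^M$ and hence in $\HH_M$. So these names can be evaluated from $G\times H_M$, and $e'\res\tau\in M'[g'_\tau]$.
\end{proof}

\section{Definition of the iteration}

In this section and the next, $V$ is any model of $ZFC$ with a guided sequence $(Q,e)$ at $\kappa$. We define models $M_\alpha$ and embeddings $j_{\gamma\alpha}:M_\gamma\to M_\alpha$, starting with $M_0=V$ and taking direct limits at limit stages. Write $\kappa_\alpha$, $Q^\alpha$ and $e^\alpha$ for the images of $\kappa$, $Q$ and $e$ under $j_{0\alpha}$.

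Given $M_\alpha$, define an index $\rho_\alpha\le j_{0\alpha}(\kappa^+)$ as follows.
\begin{itemize}
\item If $\alpha$ is zero or a successor, then $\rho_\alpha=0$.
\item If $\alpha$ is a limit, then $\rho_\alpha$ is the least $\sigma$ such that $j_{\gamma\alpha}(\rho_\gamma)<\sigma$ for all sufficiently large $\gamma<\alpha$.
\end{itemize}
If $\rho_\alpha=j_{0\alpha}(\kappa^+)$, we stop and put $\theta=\alpha$. Otherwise we put
\[
(E^\alpha,g^\alpha)=e^\alpha(\rho_\alpha),\qquad M_{\alpha+1}=\Ult(M_\alpha,E^\alpha),\qquad N_\alpha=M_{\alpha+1}[g^\alpha].
\]
Thus $g^\alpha\in M_\alpha$ is $Q^{\alpha+1}(\kappa_\alpha)$-generic over $M_{\alpha+1}$, and $N_\alpha$ is the model $R(\rho_\alpha)$ as defined in $M_\alpha$. We record the stages before $\alpha$ in the set
\[
A_\alpha=\{(\kappa_\gamma,\rho_\gamma,q):\gamma<\alpha,\ q\in g^\gamma\}.
\]

\begin{lemma}\label{basic}
$(a)$ For successor $\gamma$, the iteration from $\gamma$ on is the one defined in $M_\gamma$ from $(Q^\gamma,e^\gamma)$.

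$(b)$ Each $M_\alpha$ is well-founded. The sequence of the $\kappa_\alpha$ is increasing and continuous, and all models from $M_\alpha$ on have the same sets of rank at most $\kappa_\alpha$.

$(c)$ For $\gamma\le\alpha$, each element of $M_\alpha$ is $j_{\gamma\alpha}(f)(\xi)$ for some $f\in M_\gamma$ with domain $\kappa_\gamma$ and some $\xi<\kappa_\alpha$.
\end{lemma}

\begin{proof}
Clause $(a)$ holds because $\rho_\alpha$ depends only on a final segment of the earlier stages.

Well-foundedness follows by Gaifman's argument. Suppose that $(\alpha,\xi)$ is lexicographically least such that $M_\alpha$ is ill-founded below $j_{0\alpha}(\xi)$. Then $\alpha$ is a limit, and $M_\alpha$ is ill-founded below $j_{\gamma\alpha}(\eta)$ for some successor $\gamma<\alpha$ and some $\eta<j_{0\gamma}(\xi)$. By $(a)$, this contradicts the minimality of $j_{0\gamma}(\alpha,\xi)$ in $M_\gamma$. The rest of $(b)$ holds as usual, since the embeddings leaving $M_\alpha$ have critical point $\kappa_\alpha$.

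Clause $(c)$ follows by induction on $\alpha$, using a pairing function at successor steps.
\end{proof}

\begin{lemma}\label{singular}
Let $\alpha$ be a limit stage at which the iteration does not stop. Then $\kappa_\alpha$ is singular in every inner model $R$ which contains $A_\alpha$ and $P(\kappa_\alpha)\cap M_\alpha$.
\end{lemma}

\begin{proof}
Take a surjection $b:\kappa_\alpha\to\rho_\alpha$ in $M_\alpha$. It is coded by a subset of $\kappa_\alpha$, so $b\in R$. Choose $\beta<\alpha$ such that $b\in\ran j_{\beta\alpha}$, and such that $r(\gamma)=j_{\gamma\alpha}(\rho_\gamma)$ is below $\rho_\alpha$ for all $\gamma\in[\beta,\alpha)$. For these $\gamma$ we have $\rho_\alpha\cap\ran j_{\gamma\alpha}=b''\kappa_\gamma$. So $r(\gamma)$ is the $\rho_\gamma$-th element of $b''\kappa_\gamma$, and $r\res[\beta,\alpha)\in R$.

Suppose that $\kappa_\alpha$ is regular in $R$. Then $\alpha=\kappa_\alpha$, and $\kappa_\gamma=\gamma$ on a club. On this club $r(\gamma)\in b''\gamma$. By Fodor's lemma in $R$, the function $r$ is constant on a stationary set $S$. Let $\gamma\in S$ be a limit point of $S$. Then $j_{\eta\gamma}(\rho_\eta)=\rho_\gamma$ for all $\eta\in S\cap\gamma$, contrary to the definition of $\rho_\gamma$.
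\end{proof}

\begin{lemma}\label{stop}
The iteration stops at a limit stage $\theta$. For each successor $\gamma<\theta$, the model $M_\gamma$ satisfies that $\theta$ has cofinality $\kappa_\gamma^+$.
\end{lemma}

\begin{proof}
Take a cardinal $\nu=\nu^\kappa$ above all the $j_{E_\tau}(\kappa)$. By Lemma \ref{basic}$(c)$,
\[
|\kappa_{\alpha+1}|\le|j_{0\alpha}(\nu)|\le\nu\cdot|\kappa_\alpha|.
\]
So if the iteration reaches stage $\nu^+$, then $\kappa_{\nu^+}=\nu^+$. It stops there by Lemma \ref{singular} applied to $R=V$.

For $\alpha\in[\gamma,\theta)$ put $s_\alpha=\sup\{j_{\eta\theta}(\rho_\eta):\gamma\le\eta\le\alpha\}$. Then $s_\alpha<j_{0\theta}(\kappa^+)$ by induction on $\alpha$. Indeed, at a limit $\alpha$ the definition of $\rho_\alpha$ gives $s_\alpha=\max(s_\beta,j_{\alpha\theta}(\rho_\alpha))$ for some $\beta<\alpha$. The sequence of the $s_\alpha$ lies in $M_\gamma$ and is nondecreasing. It is cofinal in $j_{0\theta}(\kappa^+)$, since this ordinal is $\rho_\theta$. So in $M_\gamma$, the ordinals $\theta$ and $j_{\gamma\theta}(\kappa_\gamma^+)$ have the same cofinality. This cofinality is $\kappa_\gamma^+$, because $j_{\gamma\theta}$ is continuous at $\kappa_\gamma^+$ by Lemma \ref{basic}$(c)$.
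\end{proof}

\section{The model generated by the iteration}

We now determine the cardinal structure of $M_\theta[A_\theta]$.

\begin{definition}
Let $R\subseteq R^*$ be inner models and let $\delta$ be an infinite cardinal of $R$. We say that $R$ \emph{$\delta$-covers} $R^*$ if, for every function $f\in R^*$ from an ordinal into $R$, there is a function $F\in R$ with $f(\xi)\in F(\xi)$ and $|F(\xi)|^R\le\delta$ for all $\xi\in\dom f$.
\end{definition}

This holds when $R^*$ is a $\delta^+$-c.c.\ generic extension of $R$. The converse is Bukovsk\'y's theorem \cite{B1}. We include the known proof by infinitary logic (see \cite{FFS}), since we need the bound that it gives on the size of the forcing.

\begin{lemma}\label{buk}
Suppose that $A\subseteq X$, where $X\in R$ has hereditary size at most $2^\delta$ in $R$, and that $R$ $\delta$-covers $R[A]$. Then in $R$ there is a $\delta^+$-c.c.\ poset $\BB$ of hereditary size at most $2^\delta$, and there is an $R$-generic $K\subseteq\BB$, such that an inner model containing $\BB$ contains $K$ if and only if it contains $A$.
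\end{lemma}

\begin{proof}
In $R$, let $\mathcal L$ be the set of formulas built from propositional variables $v_x$, $x\in X$, by negation and by disjunctions of at most $\delta$ formulas. It has hereditary size at most $2^\delta$. Regard $A$ as a truth assignment.

In $R[A]$, choose from each $\Phi\in P(\mathcal L)^R$ a formula true of $A$, if there is one. By covering, there is $F\in R$ which assigns to each $\Phi$ a subset $F(\Phi)\subseteq\Phi$ of size at most $\delta$, such that $A$ satisfies the theory
\[
T=\Big\{\varphi\to\bigvee F(\Phi):\varphi\in\Phi\in P(\mathcal L)^R\Big\}.
\]
Call $\varphi$ \emph{consistent} if $\Col(\omega,\mathcal L)$ forces over $R$ that some assignment satisfies $T\cup\{\varphi\}$. By $\Sigma^1_1$ absoluteness and the homogeneity of the collapse, every formula true of $A$ is consistent. Let $\BB$ be the set of consistent formulas, where $\varphi\le\psi$ if $\varphi\wedge\neg\psi$ is inconsistent. The formulas true of $A$ form a filter $K$ on $\BB$.

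Let $\Phi\in R$ be an antichain. By the definition of $T$, each member of $\Phi$ is compatible with a member of $F(\Phi)$. So $\Phi=F(\Phi)$ has size at most $\delta$. If $\Phi$ is maximal, then $\neg\bigvee\Phi$ is inconsistent, and so $K$ meets $\Phi$. Finally, $K$ is computed from $A$ and $\BB$, and $A=\{x:v_x\in K\}$.
\end{proof}

The hypothesis on $X$ holds for $R=N_\alpha$, $\delta=\kappa_\alpha$ and $A=A_\alpha$. Indeed, by Definition \ref{guided}(2), each $Q^\gamma$ lies in $M_{\gamma+1}$ and has rank less than $\kappa_{\gamma+1}$. So every entry of a triple in $A_\alpha$ lies either in $V_{\kappa_\alpha}\cap M_{\alpha+1}$ or in one of the posets listed by $Q^\alpha$.

Let $\gamma=\alpha+1<\theta$. Call an inner model $R$ of $M_\gamma$ \emph{$\gamma$-large} if it contains $Q^\gamma$ and all nice $Q^\gamma(\kappa_\alpha)$-names in $M_\gamma$ for bounded subsets of $\kappa_\gamma$. By the chain condition, this holds whenever $Q^\gamma\in R$ and $R$ is closed under $\kappa_\gamma$-sequences in $M_\gamma$. So $M_{\gamma+1}$ is $\gamma$-large, and so is each model $R(\tau)$ defined in $M_\gamma$. Also $M_\theta$ is $\gamma$-large, since the sets in question lie in $M_{\gamma+1}$ and have rank less than $\kappa_{\gamma+1}$.

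\begin{lemma}\label{cover}
Let $\alpha<\theta$.

$(a)$ $N_\alpha$ $\kappa_\alpha$-covers $N_\alpha[A_\alpha]$.

$(b)$ If $R$ is $(\alpha+1)$-large, then $R[A_{\alpha+1}]$ is a $\kappa_{\alpha+1}$-c.c.\ generic extension of $R$, and it has the same bounded subsets of $\kappa_{\alpha+1}$ as $N_\alpha[A_\alpha]$.
\end{lemma}

\begin{proof}
We first show that $(a)$ implies $(b)$. By Lemma \ref{buk}, write $N_\alpha[A_\alpha]=N_\alpha[K]$, with $K$ generic for $\BB$. The models $M_{\alpha+1}\subseteq N_\alpha\subseteq M_\alpha$ have the same subsets of $\kappa_\alpha$, and $\kappa_{\alpha+1}$ is regular in $N_\alpha$. So $2^{\kappa_\alpha}<\kappa_{\alpha+1}$ in $N_\alpha$, and $\BB$ lies in $\Her(\kappa_{\alpha+1})^{N_\alpha}$.

The filter $g^\alpha$ is generic over $R$ for a $\kappa_{\alpha+1}$-c.c.\ poset. By largeness, $R[g^\alpha]$ and $N_\alpha$ have the same $\Her(\kappa_{\alpha+1})$. This set contains $\BB$ and all nice $\BB$-names for bounded subsets of $\kappa_{\alpha+1}$. Hence $R[A_{\alpha+1}]=R[g^\alpha][K]$, and $(b)$ follows.

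We prove $(a)$ by induction on $\alpha$. It is trivial for $\alpha=0$. If $\alpha$ is a successor, then $N_\alpha$ is $\alpha$-large, and $(a)$ follows from $(b)$ at the preceding stage.

Let $\alpha$ be a limit. Choose $\beta<\alpha$ and $\sigma$ such that
\[
j_{\beta\alpha}(\sigma)=\rho_\alpha\qquad\text{and}\qquad\rho_\eta<j_{\beta\eta}(\sigma)\ \text{ for all }\eta\in[\beta,\alpha).
\]
For $\eta\in[\beta,\alpha]$, let $R_\eta$ be the model $R(j_{\beta\eta}(\sigma))$ as defined in $M_\eta$. Then $R_\alpha=N_\alpha$, and the maps of the iteration restrict to elementary embeddings between the $R_\eta$. Let $S$ be the set of successor ordinals between $\beta$ and $\alpha$. For $\gamma\in S$ the model $R_\gamma$ is $\gamma$-large. So by the induction hypothesis, $R_\gamma[A_\gamma]$ is a $\kappa_\gamma$-c.c.\ generic extension of $R_\gamma$.

\begin{claim}\label{internal}
For $\gamma\in S$, the system of the models $R_\eta$, $\gamma\le\eta\le\alpha$, with their embeddings, is definable in $R_\gamma$. Moreover $R_\alpha[A_\alpha]\subseteq R_\gamma[A_\gamma]$.
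\end{claim}

\begin{proof}
Let $\gamma\le\eta<\alpha$. By Definition \ref{guided}(4), $R_\eta$ contains $e^\eta\res j_{\beta\eta}(\sigma)$, and $(E^\eta,g^\eta)$ is the $\rho_\eta$-th term of this sequence. Every function from $\kappa_\eta$ to $R_\eta$ in $M_\eta$ lies in $R_\eta$. So the ultrapower of $R_\eta$ by $E^\eta$, computed in $R_\eta$, is $R_{\eta+1}$, with the embedding $j_{\eta,\eta+1}\res R_\eta$. At a limit $\eta\le\alpha$, the model $R_\eta$ is the direct limit of the earlier ones, and $\rho_\eta$ is determined by the earlier indices and the action of the embeddings on ordinals.

Hence $R_\gamma$ can carry out the recursion from $\gamma$ to $\alpha$, starting with $e^\gamma\res j_{\beta\gamma}(\sigma)$. In particular $R_\alpha\subseteq R_\gamma$ and $A_\alpha\setminus A_\gamma\in R_\gamma$.
\end{proof}

\begin{claim}\label{width}
Let $\gamma\in S$, and let $h\in R_\gamma[A_\gamma]$ be a function from an ordinal into $R_\alpha$. There is a function $Z\in R_\gamma$ with the same domain, such that $|Z(\xi)|\le\kappa_\gamma$ in $R_\gamma$ and $h(\xi)\in j_{\gamma\alpha}(Z(\xi))$ for all $\xi$.
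\end{claim}

\begin{proof}
By Lemma \ref{basic}$(c)$ and the closure of $R_\gamma$, each $h(\xi)$ lies in $j_{\gamma\alpha}(z_\xi)$ for some $z_\xi\in R_\gamma$ of size at most $\kappa_\gamma$ in $R_\gamma$. By Claim \ref{internal}, the function $\xi\mapsto z_\xi$ can be chosen in $R_\gamma[A_\gamma]$. By the chain condition, a name for it has fewer than $\kappa_\gamma$ possible values at $\xi$. Let $Z(\xi)$ be the union of those which have size at most $\kappa_\gamma$.
\end{proof}

Now let $f\in R_\alpha[A_\alpha]$ be a function from an ordinal into $R_\alpha$. Call a function $F\in R_\alpha$ \emph{$\gamma$-good} if its values have size at most $\kappa_\alpha$ in $R_\alpha$, and $f(\xi)\in F(\xi)$ for all $\xi\in\dom f\cap\ran j_{\gamma\alpha}$. For each $\gamma\in S$ there is a $\gamma$-good function: apply Claim \ref{width} to $h=f\circ j_{\gamma\alpha}$ and take $F=j_{\gamma\alpha}(Z)$.

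It remains to combine these functions. By Lemma \ref{singular}, $R_\alpha[A_\alpha]$ contains a sequence $\langle\gamma_\iota:\iota<\delta\rangle$ cofinal in $\alpha$, with $\delta<\kappa_\alpha$. Fix $\gamma\in S$ with $\delta\le\kappa_\gamma$. We may assume that every $\gamma_\iota$ lies in $S\setminus\gamma$. By Claim \ref{internal}, we can choose in $R_\gamma[A_\gamma]$ a sequence $\langle F_\iota:\iota<\delta\rangle$ such that $F_\iota$ is $\gamma_\iota$-good.

Apply Claim \ref{width} to this sequence, and put $Y=j_{\gamma\alpha}(\bigcup_{\iota<\delta}Z(\iota))$. Then $Y$ has size at most $\kappa_\alpha$ in $R_\alpha$ and contains every $F_\iota$. In $R_\alpha$ define, for $\xi\in\dom f$,
\[
F^*(\xi)=\bigcup\{F(\xi):F\in Y\text{ is a function},\ \xi\in\dom F,\ |F(\xi)|\le\kappa_\alpha\}.
\]
Then $|F^*(\xi)|\le\kappa_\alpha$. Each $\xi$ lies in the range of some $j_{\gamma_\iota\alpha}$, so $f(\xi)\in F^*(\xi)$. As $R_\alpha=N_\alpha$, this proves $(a)$.
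\end{proof}

\begin{theorem}\label{model}
Let $W=M_\theta[A_\theta]$. For every $\alpha<\theta$:

$(a)$ $N_\alpha$ and $N_\alpha[A_\alpha]$ have the same cardinals above $\kappa_\alpha$, and the same value of $2^\nu$ for all $\nu\ge\kappa_\alpha$,

$(b)$ $W\subseteq N_\alpha[A_\alpha]$, and these models have the same bounded subsets of $\kappa_{\alpha+1}$,

$(c)$ if $\alpha$ is a limit, then $\kappa_\alpha$ is singular in $W$.

\noindent Moreover, $\kappa_\theta$ is regular in $W$.
\end{theorem}

\begin{proof}
Clause $(a)$ follows from Lemmas \ref{cover}$(a)$, \ref{buk} and \ref{facts}$(c)$. By Lemma \ref{basic}$(a)$,
\[
M_\theta[A_{\alpha+1}]\subseteq W\subseteq M_{\alpha+1}[A_{\alpha+1}]=N_\alpha[A_\alpha].
\]
So $(b)$ follows from Lemma \ref{cover}$(b)$ for $R=M_\theta$. Clause $(c)$ is Lemma \ref{singular}.

By Lemma \ref{stop}, $\kappa_\theta$ has cofinality above $\kappa_{\alpha+1}$ in $M_{\alpha+1}$. This remains true in the $\kappa_{\alpha+1}$-c.c.\ extension $M_{\alpha+1}[A_{\alpha+1}]$, and hence in its submodel $W$. As $\alpha<\theta$ is arbitrary, $\kappa_\theta$ is regular in $W$.
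\end{proof}

\section{Finishing the proof}

We can now prove Theorem \ref{main}. Take the guided sequences of Theorem \ref{prep}, and iterate $(Q,e)$ over $V$ and $(Q',e')$ over $V'$. We mark the objects of the second iteration by primes. Let $W$ and $W'$ be the two models given by Theorem \ref{model}.

\medskip
\textbf{$W$ is contained in $W'$.} Regard $V$ as a predicate of $V'$. We check by induction on $\alpha$ that this predicate is interpreted in $M'_\alpha$ as $M_\alpha$, that $j'_{\gamma\alpha}$ extends $j_{\gamma\alpha}$, and that $\rho'_\alpha=\rho_\alpha$. The successor step is Theorem \ref{prep}$(a)$, transferred by $j'_{0\alpha}$. The first two statements pass to direct limits, and the third then follows from the definition of $\rho_\alpha$.

So the two iterations have the same length $\theta$ and the same critical points. Moreover $M_\theta\subseteq M'_\theta$, and $A_\theta$ is obtained from $A'_\theta$ by replacing each condition with its first coordinate. Hence $W\subseteq W'$.

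\medskip
\textbf{Cardinals.} The cardinal $\kappa_0=\kappa$ is inaccessible in $V'$, hence in $W$ and $W'$. By Theorems \ref{prep}$(b)$ and \ref{model}, the cardinals of either model in $(\kappa_\alpha,\kappa_{\alpha+1}]$ are $\kappa_{\alpha+1}$ and the first four successors of $\kappa_\alpha$ in $M_{\alpha+1}$. So $W$ and $W'$ have the same cardinals in $[\kappa,\kappa_\theta]$. The limit cardinals strictly between $\kappa$ and $\kappa_\theta$ are the $\kappa_\alpha$ for limit $\alpha$, and these are singular in $W$.

\medskip
\textbf{The power function.} Let $\nu\in[\kappa_\alpha,\kappa_{\alpha+1})$ be one of these cardinals. By Theorems \ref{prep}$(c)$ and \ref{model}$(a)$, the model $N'_\alpha[A'_\alpha]$ satisfies $2^\nu=\nu^{+3}\le\kappa_{\alpha+1}^{++}$. In this model the first three successors of $\kappa_{\alpha+1}$ are those of $M_{\alpha+1}$, while in $W'$ they are those of $M_{\alpha+2}$. These agree, by the last part of Theorem \ref{prep}$(a)$.

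Thus $W'\subseteq N'_\alpha[A'_\alpha]$ have the same subsets of $\nu$, and the same cardinals up to and including $\nu^{+4}$. It follows that $2^\nu=\nu^{+3}$ in $W'$. In the same way $2^\nu=\nu^+$ in $W$. In particular, $\kappa_\theta$ is inaccessible in both models.

\medskip
\textbf{The two models.} Let $K_0\times K_1$ be generic over $V'$ for $\Col(\omega,{<}\kappa)\times\Add(\omega,\kappa^{++})$, and put
\[
V_1=(V_{\kappa_\theta})^{W[K_0]},\qquad V_2=(V_{\kappa_\theta})^{W'[K_0\times K_1]}.
\]
Each of the two forcings is $\kappa$-c.c.\ and has size at most $2^\kappa$ in its ground model. So it preserves the inaccessibility of $\kappa_\theta$, and it preserves cardinals and the power function from $\kappa$ on. Hence $V_1\subseteq V_2$ are models of $ZFC$ with the same cardinals, and $\kappa=\omega_1$ in both. Counting nice names, we get $2^\omega=\omega_1$ in $V_1$ and $2^\omega=\kappa^{++}=\omega_3$ in $V_2$. This proves $(b)$ and $(c)$.

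Every uncountable limit cardinal is singular in $V_1$, and so in $V_2$. Therefore both models have the same regular cardinals, namely $\omega$ and the successor cardinals. The $V_1$-cofinality of a limit ordinal is thus regular in $V_2$, and so it is also the $V_2$-cofinality. This proves $(a)$ and completes the proof of Theorem \ref{main}. \qed

\begin{remark}
As in \cite{FG}, $V_1$ and $V_2$ are rank initial segments of a model and of a set-generic extension of it. To see this, run the limit case of Lemma \ref{cover} with $\alpha=\theta$ and $R_\eta=M'_\eta$. In the last step take $\gamma=1$, and use the cofinal sequence of length $\kappa_1^+$ given by Lemma \ref{stop}. This shows that $M'_\theta$ $\delta$-covers $W'$, where $\delta=j_{0\theta}(\kappa^+)$. By Lemma \ref{buk}, $W'[K_0\times K_1]$ is a generic extension of $M'_\theta$, and hence of $M_\theta$. So it is a generic extension of the intermediate model $W[K_0]$.
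\end{remark}

\end{document}
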